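\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{The principal transmission condition on curved domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
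Let $P=\Op(p(\xi))$ be strongly elliptic, with a complex symbol homogeneous of any degree $2a>0$. For $C^1$ symbols, Grubb proved regularity results and an integration by parts formula on the halfspace, and asked for an extension to bounded domains, where the boundary exponent $\mu$ varies with the normal. We give the extension for all bounded $C^{1,\alpha}$ domains: solutions of the homogeneous Dirichlet problem have a weighted trace $\gamma_0(u/d^\mu)$, and the formula holds with any smooth vector field in place of $\partial_n$. This includes a Pohozaev identity.

It suffices that the symbol is H\"older continuous with an exponent $\beta>2\max|\Re\mu-a|$, which is always true for $C^1$ symbols. Examples show that the trace theorem fails at $\beta=2\max|\Re\mu-a|$, and that it fails on $C^1$ domains. We also prove unique solvability in an explicit range of Sobolev spaces on $C^1$ domains. For smooth symbols this is done in $L_q$-based spaces, $1<q<\infty$, and leads to a pointwise boundary expansion when $\Re\mu>0$.
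\end{abstract}

\maketitle

\section{Introduction}

A strongly elliptic symbol $p(\xi)$, homogeneous of degree $2a>0$, satisfies for each unit vector $\nu$ an identity $p(-\nu)=e^{i\pi(2a-2\mu)}p(\nu)$ with $|\Re\mu-a|<\frac12$. Grubb \cite{G22} named this the principal $\mu$-transmission condition. She showed for $C^1$ symbols that on the halfspace with normal $\nu$, it is enough to produce a factor $d^\mu$ in solutions of the Dirichlet problem for $P=\Op(p)$, where $d$ is the distance to the boundary, and to give an integration by parts formula \cite[Th.~2.5, 2.6]{G22}. In \cite[Ex.~6.5, Rem.~7.5]{G22} she raised the questions of extending the formula to general strongly elliptic operators on bounded domains, and of developing the theory in $L_q$-based spaces.

We answer the first question here, and the second for smooth symbols. On a bounded $C^{1,\alpha}$ domain $\Omega$ with interior normal $\nu$ we show that
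\begin{equation}\label{intro}
\int_\Omega\bigl(Pu\,\partial_j\bar v+\partial_ju\,\ol{P^*v}\bigr)\,dx
=\int_{\partial\Omega}\Gamma(\mu+1)\Gamma(\mu'+1)\,s_0\,\gamma_0(u/d^{\mu})\,\gamma_0(\bar v/d^{\mu'})\,\nu_j\,dS,
\end{equation}
when $u$ and $v$ solve homogeneous Dirichlet problems for $P$ and $P^*$. Here $\mu$, $\mu'=2a-\mu$ and $s_0=(p(\nu)p(-\nu))^{1/2}$ are complex functions on $\partial\Omega$. The existence of the two traces is part of the result.

The closest earlier result on curved domains is that of Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV22}. They proved \eqref{intro} and a pointwise boundary expansion for generators of stable L\'evy processes, where $a<1$, the jump kernel is nonnegative, and there is a maximum principle. They stated the expectation that the sign condition on the kernel is not needed. For even symbols, where $\mu=a$, the formula goes back to Ros-Oton and Serra \cite{RS14,RS15}, Ros-Oton, Serra and Valdinoci \cite{RSV17}, and Grubb \cite{G16}; general vector fields were used for $(-\Delta)^a$ by Djitte, Fall and Weth \cite{DFW24}. Regularity under the full transmission condition is treated in \cite{G15}. Nonsmooth domains are studied, for even symbols with $a<1$, by Abels and Grubb \cite{AG23}, by Grube and Ros-Oton \cite{GR26} (symmetric L\'evy operators), and by Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR26} ($(-\Delta)^a$ on Lipschitz domains). For smooth symbols on smooth domains, solvability and boundary asymptotics with a variable exponent belong to the theory of Vishik and Eskin, see \cite{E81} and Shargorodsky's $L_q$ version \cite{S94}.

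In our setting there is no maximum principle, and both the symbol and the boundary are too rough for a pseudodifferential calculus. The main tool is a factorization of $p$ into two factors whose kernels lie in opposite cones, and a middle factor close to $1$. Exact factorizations relative to a cone were studied by Vasil'ev \cite{V00}; there their existence is a condition on the symbol. The approximate one exists for all our symbols. We do not treat $x$-dependent symbols or the large solutions of \cite[Sect.~7]{G22}.

\medskip
\noindent\emph{Plan of the paper:} The results are stated in Section 2. The factorization is constructed in Section 3, and applied in Section 4 to the Dirichlet problem on $C^1$ domains. Section 5 reduces the boundary behavior to a problem on the halfline and establishes the traces. The integration by parts formula is proved in Section 6, and Section 7 contains the counterexamples.

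\section{Statement of the results}

Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded open set with $C^1$ boundary, not necessarily connected. Restriction to $\Omega$ (or to a halfspace or halfline) is denoted $r^+$. With $H^s_q=H^s_q(\R^n)$ the Bessel-potential space, we set
\[
\ol H^s_q(\Omega)=r^+H^s_q,\qquad \dot H^s_q(\ol\Omega)=\{u\in H^s_q\mid \supp u\subset\ol\Omega\},
\]
omitting $q$ when it is $2$; $1/q+1/q'=1$. The operator is $Pu=\mathcal F^{-1}(p\hat u)$, where $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, and the homogeneous Dirichlet problem is
\begin{equation}\label{dir}
r^+Pu=f,\qquad \supp u\subset\ol\Omega.
\end{equation}

\begin{assumption}\label{ass}
The symbol $p$ is homogeneous of degree $2a>0$, $\Re p(\xi)>0$ for $\xi\ne0$, and $p\in C^{0,\beta}(S^{n-1})$ for some $0<\beta\le1$. Moreover, one of the following holds:

{\rm(A)} $q=2$.

{\rm(B)} $1<q<\infty$, $p$ is $C^\infty$ for $\xi\ne0$, and $\beta=1$.
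\end{assumption}

This is assumed throughout. Using the principal logarithm, define for $\xi\neq0$
\begin{equation}\label{index}
\delta(\xi)=\frac{\log p(\xi)-\log p(-\xi)}{2\pi i},\quad \mu=a+\delta,\quad \mu'=a-\delta,\quad s_0=e^{-i\pi\delta}p,
\end{equation}
and let
\[
\delta_*=\max_{|\xi|=1}|\Re\delta(\xi)|<\tfrac12 .
\]
For $z\in\partial\Omega$ we write $\mu(z)$ for $\mu(\nu(z))$, and similarly for $\mu'$ and $s_0$. Since $\delta$ is odd, $\Re\mu(z)$ has the range $[a-\delta_*,a+\delta_*]$. The exponent belonging to $P^*=\Op(\bar p)$ is $\bar\mu'$.

\begin{example}
For $p=|\xi|^{2a}+i(b\cdot\xi)|\xi|^{2a-1}$, with any $a>0$ and $b\in\R^n$, one has $\mu=a+\frac1\pi\arctan(b\cdot\nu)$, which can be negative. For $p=|\xi|+b\cdot\xi$, $|b|<1$, the exponent $\mu=\frac12-\frac i\pi\operatorname{artanh}(b\cdot\nu)$ is not real.

The symbols in \cite{DRSV22} are in $C^{0,\beta}$ for all $\beta<\min\{2a,1\}$, and the range $0<\mu<2a$ considered there means that $\delta_*<a$. So they satisfy the condition $\beta>2\delta_*$ used below, with no regularity of the kernel.
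\end{example}

There are three questions to answer: in which spaces \eqref{dir} is uniquely solvable, how the solutions behave at $\partial\Omega$, and whether one can integrate by parts. For the first, let
\[
J_q=\,]a+\delta_*-1/q',\;a-\delta_*+1/q[\,.
\]
This is the set of $t$ such that $-1/q'<t-\Re\mu(z)<1/q$ for all $z\in\partial\Omega$.

\begin{theorem}\label{solv}
For $t\in J_q$, $r^+P$ is a homeomorphism of $\dot H^t_q(\ol\Omega)$ onto $\ol H^{t-2a}_q(\Omega)$. The inverses for the various $t,q$ agree on $C^\infty(\ol\Omega)$.
\end{theorem}

Above this range the factor $d^\mu$ appears. For $t\ge a$, denote
\[
D^t(P)=\{u\in\dot H^a(\ol\Omega)\mid r^+Pu\in\ol H^{t-2a}(\Omega)\},\qquad \|u\|_{D^t}=\|r^+Pu\|_{\ol H^{t-2a}(\Omega)}.
\]
The condition on $t$ in the next theorem is the halfspace condition $t>\Re\mu+\frac12$ of \cite{G22}, imposed at every boundary point.

\begin{theorem}\label{trace}
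Let $\Omega$ be $C^{1,\alpha}$ for some $0<\alpha\le1$, and let $\beta>2\delta_*$, $t>a+\delta_*+\frac12$. There exist $\eps>0$ and a continuous linear map $\gamma\colon D^t(P)\to H^\eps(\partial\Omega)$ such that for small $h>0$,
\begin{equation}\label{exp}
\int_{\partial\Omega}h^{-n-2\Re\mu(z)}\int_{\Omega\cap B_h(z)}\bigl|u(x)-\gamma u(z)\,d(x)^{\mu(z)}\bigr|^2dx\,dS(z)\le Ch^{2\eps}\|u\|_{D^t}^2 .
\end{equation}
\end{theorem}

Since $\Re\mu>-\frac12$, the integral of $d^{2\Re\mu(z)}$ over $\Omega\cap B_h(z)$ is comparable to $h^{n+2\Re\mu(z)}$. So \eqref{exp} determines $\gamma u$; it is the function $\gamma_0(u/d^\mu)$ in \eqref{intro}. The corresponding trace $\gamma_0(v/d^{\bar\mu'})$ of $v\in D^t(P^*)$ is denoted $\gamma'v$. For smooth symbols there is a pointwise version:

\begin{theorem}\label{point}
Let $p$ be $C^\infty$ for $\xi\ne0$ with $\delta_*<a$ (automatic when $a\ge\frac12$), and let $\Omega$ be $C^{1,\alpha}$. Let $u\in\dot H^a(\ol\Omega)$ solve \eqref{dir} with $f\in C^{0,\tau}(\ol\Omega)$, $0\le\tau\le1$, read as $L_\infty(\Omega)$ if $\tau=0$. Then for $0<\eps<\min\{\alpha,\tau+a-\delta_*\}$ one has $\gamma u\in C^{0,\eps}(\partial\Omega)$ and
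\begin{equation}\label{pexp}
|u(x)-\gamma u(z)\,d(x)^{\mu(z)}|\le C\|f\|_{C^{0,\tau}}|x-z|^{\Re\mu(z)+\eps},\qquad x\in\Omega,\ z\in\partial\Omega,
\end{equation}
where $\gamma u$ is the function determined by \eqref{pexp}.
\end{theorem}

For the third question we must give the integrals in \eqref{intro} a meaning. In Theorem \ref{trace} we can decrease $t$ so that $t\le a+\frac12(1+\beta)$. Then
\begin{equation}\label{t0}
t_0=2a+1-t\quad\text{satisfies}\quad t_0\in J_2,\quad t\le t_0+\beta,\quad 2a+1-\beta\le2t_0 .
\end{equation}
By Theorem \ref{solv}, $D^t(P)$ and $D^t(P^*)$ lie in $\dot H^{t_0}(\ol\Omega)$. So first derivatives of their elements lie in $\dot H^{2a-t}(\ol\Omega)$, the dual space of $\ol H^{t-2a}(\Omega)$. All dualities $\ang{\cdot,\cdot}$ are taken sesquilinear.

\begin{theorem}\label{ibp}
With $\Omega,\beta,t$ as in Theorem \ref{trace}, let $u\in D^t(P)$ and $v\in D^t(P^*)$. Let $X=\sum X_j\partial_j$ be a real $C^\infty$ vector field, constant outside a compact set, and let
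\[
P_X={\textstyle\sum_j}[P,X_j]\partial_j-(\operatorname{div}X)P,
\]
an operator of order $2a+1-\beta$. Then
\begin{equation}\label{main}
\ang{r^+Pu,Xv}+\ang{Xu,r^+P^*v}=\ang{P_Xu,v}+\int_{\partial\Omega}\Gamma(\mu+1)\Gamma(\mu'+1)\,s_0\,\gamma u\,\ol{\gamma'v}\;X\cdot\nu\,dS .
\end{equation}
For $X=\partial_j$ this is \eqref{intro}. For $X=x\cdot\nabla$ near $\ol\Omega$ it is a Pohozaev identity, with $\ang{P_Xu,v}=(2a-n)\ang{Pu,v}$.
\end{theorem}

The bound on $\beta$ cannot be lowered, and $C^{1,\alpha}$ cannot be replaced by $C^1$:

\begin{theorem}\label{sharp}
Let $n=2$.

$1^\circ$ For each value $\delta_*\in\,]0,\frac12[\,$ there exist a symbol with $a=1$ and $\beta=2\delta_*$, a bounded $C^{1,1}$ set $\Omega$ (with two components), and $u\in D^t(P)$ with $t>a+\delta_*+\frac12$, such that $|u/d^\mu|\to\infty$ at each point of a segment of $\partial\Omega$.

$2^\circ$ For $p=|\xi|+i\xi_1$, where $a+\delta_*+\frac12=\frac54$, there exist a bounded $C^1$ domain and $u\in D^{3/2}(P)$ such that the left-hand side of \eqref{exp} is unbounded for $h\to0$, for every choice of $\gamma u\in L_2(\partial\Omega)$.
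\end{theorem}

The proofs of Theorems \ref{solv}--\ref{ibp} have four steps. First, near a boundary point, $P$ is reduced to an operator $M$ of order $0$ close to the identity, so that a Neumann series gives regularity. Second, the same closeness shows that solutions have some extra smoothness along the boundary. Third, this allows us to replace $M$, modulo a smoother term, by a family of singular integral operators in one variable. Finally these are treated by the halfspace arguments of \cite{E81,G22}.

\section{Factorization relative to a cone}

\subsection{Preliminaries}
The norm in $H^s_q$ is denoted $\|\cdot\|_s$. An operator is \emph{of order} $k$ if it maps $H^s_q$ continuously into $H^{s-k}_q$ for all $s$. This holds for operators with symbol in the usual class $S^k$. We fix a partition of unity $1=\sum_{j\ge0}\varphi_j(\xi)$ with smooth $\varphi_j\ge0$, where $\varphi_0$ is supported in $|\xi|\le2$, and $\varphi_j(\xi)=\varphi(2^{-j}\xi)$ for $j\ge1$, with $\varphi$ supported in $\frac12\le|\xi|\le2$.

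For a real $C^1$ function $\phi$ on $\R^{n-1}$ with $|\nabla\phi|\le1$, let
\[
\Omega_\phi=\{x_n>\phi(x')\},\qquad \wt w(x',x_n)=w(x',x_n+\phi(x')),\qquad \wt B\wt w=\wt{Bw}.
\]
The map $w\mapsto\wt w$ and its inverse are bounded in $H^s_q$ for $|s|\le1$, uniformly in $\phi$, by interpolation and duality from $s=0,1$. Recall that $C_0^\infty(\Omega)$ is dense in $\dot H^s_q(\ol\Omega)$, whose dual is $\ol H^{-s}_{q'}(\Omega)$, and likewise for $\Omega_\phi$. For $-1/q'<s<1/q$, multiplication by $1_{\R^n_+}$ is bounded in $H^s_q$ \cite{S67}. Hence so is multiplication by $1_{\Omega_\phi}$, uniformly in $\phi$ and locally uniformly in $s$. By density, it fixes the elements supported in $\ol\Omega_\phi$ and annihilates those that vanish on $\Omega_\phi$.

We use two more elementary facts. The first is
\begin{equation}\label{hardy}
\|w\|_{L_q(0,h)}\le Ch^s\|w\|_{H^s_q(\R)}\quad\text{for }w\in\dot H^s_q(\ol\R_+),\ s\ge0;
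\end{equation}
it holds since $w$ coincides on $]0,h[$ with its backward difference of order $k>s$ and step $h$. The second is that when $B$ is a Fourier multiplier, $u,v\in H^{1-s}$ and $Bu,B^*v\in H^s$, then by Plancherel's theorem
\begin{equation}\label{planch}
\ang{Bu,\partial_jv}+\ang{\partial_ju,B^*v}=0 .
\end{equation}

\begin{lemma}\label{comm}
$P$ is of order $2a$, and $[P,\chi]$ is of order $2a-\beta$ for $\chi\in C_0^\infty(\R^n)$. In case {\rm(B)}, $\chi P(1-\chi_1)$ is of order $-\infty$ when $\chi_1\in C_0^\infty(\R^n)$ is $1$ near $\supp\chi$.
\end{lemma}

\begin{proof}
In case (A), $|p(\xi)-p(\zeta)|\le C\ang{\xi-\zeta}^{2a+1}\ang\zeta^{2a-\beta}$. This follows from H\"older continuity and homogeneity when $|\zeta|\ge\max\{1,2|\xi-\zeta|\}$, and from $|p(\xi)|\le C|\xi|^{2a}$ otherwise. On the Fourier side, $[P,\chi]$ has the kernel $(2\pi)^{-n}(p(\xi)-p(\zeta))\hat\chi(\xi-\zeta)$, so the inequalities of Peetre and Young apply.

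In case (B), $(1-\varphi_0)p\in S^{2a}$. For any $k$, the dyadic piece of $\ang\xi^k\varphi_0p$ where $|\xi|\sim2^{-j}$ has a kernel with $L_1$-norm $O(2^{-2aj})$, so $\Op(\varphi_0p)$ is of order $-\infty$. The assertions now follow from the standard calculus.
\end{proof}

\subsection{The factorization}

\begin{proposition}\label{fact}
Let $|\nu_0|=1$ and $0<\eta<\frac14$. There exist $\ell\in\,]0,1]$, $\mu_0\in\C$, $\mu_0'=2a-\mu_0$, and operators $\Lambda_\pm=\Op(\lambda_\pm)$, $M=\Op(m)$, such that the following holds in all orthonormal coordinate systems whose last unit vector is sufficiently near $\nu_0$.

$1^\circ$ $m$ is homogeneous of degree $0$ and has the smoothness assumed for $p$. The operator $K=I-M$ has norm $\le\eta$ in $L_q$, hence in each $H^s_q$; in particular $|1-m|\le\eta$.

$2^\circ$ $\lambda_+^{\pm1}\in S^{\pm\Re\mu_0}$, $\lambda_-^{\pm1}\in S^{\pm\Re\mu_0'}$, and $P'=P-\Lambda_-M\Lambda_+$ is of order $2a-1$.

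$3^\circ$ When $|\nabla\phi|\le\ell$, $\Lambda_+^{\pm1}$ preserve support in $\ol\Omega_\phi$, and $\Lambda_-^{\pm1}$ preserve support in $\R^n\setminus\Omega_\phi$.

$4^\circ$ For $N=(N',1)$, $|N'|\le\ell$, let $\kappa(N)=(\log m(N)-\log m(-N))/2\pi i$. There are smooth nonvanishing functions $\rho_\pm(N)$ such that the symbols
\[
\frac{\lambda_+(\xi_nN)}{\rho_+(N)(1+i\xi_n)^{\mu_0}},\qquad \frac{\lambda_-(\xi_nN)}{\rho_-(N)(1-i\xi_n)^{\mu_0'}}
\]
and their inverses lie in $1+S^{-1}(\R)$, uniformly in $N$, and
\begin{equation}\label{const}
\mu(N)=\mu_0+\kappa(N),\quad|\kappa(N)|\le\eta,\quad s_0(N)=\rho_+(N)\rho_-(N)e^{-i\pi\kappa(N)}m(N).
\end{equation}
\end{proposition}

\begin{proof}
For $g\in C^\infty(S^{n-1})$, set
\[
\mathcal Lg(\xi)=\int_{S^{n-1}}\log(i\omega\cdot\xi)\,g(\omega)\,d\omega .
\]
When $\int g=0$, $-\mathcal Lg$ is the symbol of convolution with $\operatorname{p.v.}|y|^{-n}g(y/|y|)$. Up to additive constants, these symbols are exactly the functions that are homogeneous of degree $0$ and smooth for $\xi\ne0$ \cite[II.4.2, III.3.5]{St70}. The operator norm in $L_q$ is at most $C\|g\|_{L_2}$, by Calder\'on and Zygmund \cite{CZ56}. Moreover, $\mathcal L1=|S^{n-1}|\log|\xi|+\text{const}$. So we can write
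\[
\log p=c+\mathcal Lg+b,\qquad {\textstyle\int}g=2a,
\]
with $c\in\C$. Here $b=0$ in case (B), and in case (A), by smooth approximation, $b$ is homogeneous of degree $0$ with $\sup|b|$ as small as we wish. Decompose $g=g_++g_-+g_0$, where $g_\pm\in C_0^\infty(\{\pm\omega\cdot\nu_0>0\})$, $\int g_0=0$, and $\|g_0\|_{L_2}$ is small. Then $m=\exp(b+\mathcal Lg_0)$ satisfies $1^\circ$, by the exponential series, and
\[
p=p_-mp_+,\qquad p_+=\exp\mathcal Lg_+,\quad p_-=\exp(c+\mathcal Lg_-).
\]
The factors $p_\pm$ are smooth for $\xi\neq0$, and homogeneous of degrees $\mu_0=\int g_+$ and $\mu_0'=\int g_-$. Define $\lambda_\pm$ like $p_\pm$, with $\log(i\omega\cdot\xi)$ replaced by $\log(1+i\omega\cdot\xi)$; they are smooth on $\R^n$.

Since $\log(1+i\tau)-\log(i\tau)=\int_0^\infty e^{-ir\tau}(1-e^{-r})\,dr/r$, the difference $\log\lambda_\pm-\log p_\pm$ is the Fourier transform of $(1-e^{-|y|})|y|^{-n}g_\pm(y/|y|)$. The derivatives of order $k$ of this kernel are $O(|y|^{1-n-k})$. By a dyadic decomposition, those of its Fourier transform are $O(|\xi|^{-1-k})$. This gives the symbol classes in $2^\circ$, and $p_-p_+-\lambda_-\lambda_+\in\varphi_0p_-p_++S^{2a-1}$. The term $\varphi_0p_-p_+$ is of order $-\infty$ as in Lemma \ref{comm}, so $2^\circ$ follows.

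Choose $\ell$ such that $\supp g_\pm\subset\{\pm\omega_n>2\ell|\omega'|\}$; this persists under small rotations of the coordinates. Let $\mathcal C=\{y_n\ge2\ell|y'|\}$. For $\theta$ in the dual cone and $\omega\in\supp g_+$, we have $\Re(1+i\omega\cdot(\xi-i\theta))\ge1$. So $\lambda_+^{\pm1}$ extend holomorphically to the corresponding tube, with polynomial bounds. By the Paley--Wiener--Schwartz theorem their kernels are supported in $\mathcal C$. Those of $\Lambda_-^{\pm1}$ are likewise supported in $-\mathcal C$. Since $\ol\Omega_\phi$ is invariant under translations by $\mathcal C$, and $\R^n\setminus\Omega_\phi$ under translations by $-\mathcal C$, we get $3^\circ$.

In $4^\circ$, $\pm\omega\cdot N$ has a positive lower bound on $\supp g_\pm$. There,
\[
\log(1+i\xi_n\omega\cdot N)-\log(1\pm i\xi_n)-\log|\omega\cdot N|\in S^{-1}(\R)
\]
uniformly, which gives the first assertion with $\rho_+=\exp\int\log|\omega\cdot N|g_+\,d\omega$ and $\rho_-=\exp(c+\int\log|\omega\cdot N|g_-\,d\omega)$. Next,
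\[
2\pi i\,\delta(N)=i\pi(\mu_0-\mu_0')+2\pi i\,\kappa(N),\qquad p(N)=\rho_+\rho_-e^{i\pi(\mu_0-a)}m(N),
\]
and $|\log m|\le\eta/(1-\eta)$. This shows \eqref{const}.
\end{proof}

For $q=2$, the conclusions also hold for $P^*$ with the factorization $\Lambda_+^*M^*\Lambda_-^*$. Then $\Lambda_+,\mu_0,\kappa,\rho_+$ are replaced by $\Lambda_-^*,\bar\mu_0',-\bar\kappa,\bar\rho_-$.

\section{The homogeneous Dirichlet problem on $C^1$ domains}

\subsection{Reduction to an operator close to the identity}
An \emph{$\eta$-chart} at $z_0\in\partial\Omega$ consists of a factorization as above with $\nu_0=\nu(z_0)$, one of the coordinate systems admitted there, a ball $U$ centered at $z_0$, and a function $\phi$ with $|\nabla\phi|\le\ell$ such that $\Omega\cap U=\Omega_\phi\cap U$. Such charts exist for any $\eta$ and any last coordinate direction near $\nu(z_0)$: cut off the nonlinear part of a local graph function on a small ball. When $\Omega$ is $C^{1,\alpha}$, this gives $\nabla\phi\in C^{0,\alpha}(\R^{n-1})$.

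We set $N(x')=(-\nabla\phi(x'),1)$, and regard $\mu,\kappa,\rho_\pm$ as functions of $x'$ through $N$. Note that $|\mu_0-\mu(z_0)|\le\eta$. Below, ``small $\eta$'' means smaller than a bound that depends only on $n$ and the exponents fixed beforehand, whereas the constants $C$ may depend on the chart.

Let $u\in\dot H^{t_0}_q(\ol\Omega)$ solve \eqref{dir} with $f\in\ol H^{t-2a}_q(\Omega)$, and denote an extension to $\R^n$ with comparable norm by $f$ again. For $\chi\in C_0^\infty(U)$, the equation $P(\chi u)=\chi f+[P,\chi]u$ holds on both $\Omega$ and $\Omega_\phi$. Set
\begin{equation}\label{wF}
w=\Lambda_+(\chi u),\qquad F=\Lambda_-^{-1}\bigl(\chi f+[P,\chi]u-P'(\chi u)\bigr).
\end{equation}
By Proposition \ref{fact}, $w\in H^{t_0-\Re\mu_0}_q$ and
\begin{equation}\label{model}
Mw=F\text{ on }\Omega_\phi,\qquad\supp w\subset\ol\Omega_\phi .
\end{equation}
By Lemma \ref{comm},
\begin{equation}\label{Fest}
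\|F\|_{t-\Re\mu_0}\le C(\|f\|_{t-2a}+\|u\|_{t_0})\quad\text{when }t\le t_0+\beta .
\end{equation}

\begin{lemma}\label{neu}
Let $J\subset\,]-1/q',1/q[\,$ be a compact interval, and let $\eta$ be small. If \eqref{model} holds with $w\in H^{s_1}_q$, $F\in H^s_q$ and $s_1,s\in J$, then $w\in H^s_q$ and $\|w\|_s\le C\|F\|_s$.
\end{lemma}

\begin{proof}
In $H_q^{\min\{s,s_1\}}$, \eqref{model} means that $w=1_{\Omega_\phi}(F+Kw)$. For small $\eta$, $1_{\Omega_\phi}K$ has norm $\le\frac12$ in $H^\sigma_q$ for all $\sigma\in J$. So $w=\sum_{k\geq0}(1_{\Omega_\phi}K)^k1_{\Omega_\phi}F$, and the series converges in $H^s_q$.
\end{proof}

\subsection{Proof of Theorem \ref{solv}}
Let $t_0<t$ lie in $J_q$, with $t\le t_0+\beta$, and let $u,f$ be as above. For small $\eta$, the numbers $t_0-\Re\mu_0$ and $t-\Re\mu_0$ lie in a fixed compact subinterval of $]-1/q',1/q[\,$. So \eqref{Fest} and Lemma \ref{neu} give $\chi u=\Lambda_+^{-1}w\in H^t_q$. For $\chi\in C_0^\infty(\Omega)$, the equation $P(\chi u)=\chi f+[P,\chi]u$ holds on $\R^n$, and $\chi u\in H^t_q$ follows by application of $\Op((1-\varphi_0)/p)$. A partition of unity gives $u\in\dot H^t_q(\ol\Omega)$, with
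\[
\|u\|_t\le C\bigl(\|r^+Pu\|_{\ol H^{t-2a}_q(\Omega)}+\|u\|_{t_0}\bigr).
\]
Iteration removes the restriction $t\le t_0+\beta$. Since $\dot H^t_q(\ol\Omega)$ embeds compactly in $\dot H^{t_0}_q(\ol\Omega)$, the mapping in the theorem has closed range.

Let $f\in C^\infty(\ol\Omega)$. If a solution lies in $\dot H^t_q(\ol\Omega)$ for one $t\in J_q$, we have shown that it does so for all $t\in J_q$. In case (B) we can also change $q$. Namely, $J_q$ has the midpoint $a-\frac12+\frac1q$ and the length $1-2\delta_*$. When $|1/q-1/q_1|<(\frac12-\delta_*)/n$, the Sobolev embedding (or, for $q_1<q$, the boundedness of $\Omega$) therefore gives $\dot H_q^{a-1/2+1/q}(\ol\Omega)\subset\dot H^{t_1}_{q_1}(\ol\Omega)$ for some $t_1\in J_{q_1}$. Any $q_1$ is reached in finitely many steps.

For $(t,q)=(a,2)$ the mapping is bijective by the Lax--Milgram lemma, since $\Re\ang{Pu,u}\ge c\int|\xi|^{2a}|\hat u|^2d\xi\ge c'\|u\|_a^2$ on $\dot H^a(\ol\Omega)$. Hence for all admissible $(t,q)$ it is injective, and its range contains the dense subspace $C^\infty(\ol\Omega)$, where the solutions are those found for $(a,2)$. This proves the theorem. \qed

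\section{The boundary behavior of solutions}

\subsection{Reduction to operators in one variable}
Now let $\Omega$ be $C^{1,\alpha}$, and fix an $\eta$-chart. Denote $\cH^s=L_q(\R^{n-1};H^s_q(\R))$. The map $w\mapsto\wt w$ is isometric in $\cH^s$, and $H^s_q\subset\cH^s$ for $s\ge0$. For $B=\Op(b(\xi))$, let $B_N$ be the operator in the variable $x_n$ with symbol $b(\xi_nN(x'))$, where $x'$ is a parameter. For $h'\in\R^{n-1}$, let
\[
\Delta_{h'}\wt w(x)=\wt w(x'+h',x_n)-\wt w(x),\qquad[w]_\sigma=\sup_{h'\ne0}|h'|^{-\sigma}\|\Delta_{h'}\wt w\|_0 .
\]

\begin{lemma}\label{dyad}
Let $L=n+4$, let $\psi\in C^L$ be supported in $|\xi|\le2$, and let $B=\Op(\psi(2^{-j}\xi))$, $j\ge0$. For $0<s,\sigma\le1$ and $\alpha_1=\min\{\alpha,\sigma\}$,
\begin{align}
\|[\Delta_{h'},\wt B]\wt w\|_0&\le C\|\psi\|_{C^L}2^{j(\sigma-s-\alpha_1)}|h'|^\sigma\|w\|_s,\label{dy1}\\
\|(\wt B-B_N)\wt w\|_0&\le C\|\psi\|_{C^L}\bigl(2^{-j(s+\alpha)}\|w\|_s+2^{-j\sigma}[w]_\sigma\bigr).\label{dy2}
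\end{align}
\end{lemma}

\begin{proof}
Take $\|\psi\|_{C^L}=1$. The kernel $k$ of $B$ satisfies $|k(y)|+2^{-j}|\nabla k(y)|\le C2^{jn}\ang{2^jy}^{-L}$. The same bound holds at $(y',y_n+A)$ when $|A|\le|y'|$. With $A(x',y')=\phi(x')-\phi(x'-y')$, a change of variable in $y_n$ gives
\begin{align*}
\wt B\wt w(x)&=\int k(y',y_n+A(x',y'))\,\wt w(x-y)\,dy,\\
B_N\wt w(x)&=\int k(y',y_n+y'\cdot\nabla\phi(x'))\,\wt w(x',x_n-y_n)\,dy .
\end{align*}
Let $A_1,A_2$ be functions of $(x',y')$ with $|A_i|\le|y'|$ and $|A_1-A_2|\le E|y'|^\vartheta$, where $0\le\vartheta\le2$. Then $k(y',y_n+A_1)-k(y',y_n+A_2)$ is bounded by $CE|y|^\vartheta2^{j(n+1)}\ang{2^jy}^{-L}$, and has integral $0$ in $y_n$. When it is integrated against $\wt w(x-y)$, we can therefore subtract $\wt w(x'-y',x_n)$. The resulting difference has $L_q$-norm $\le C|y_n|^s\|w\|_s$ in $x$. By Minkowski's inequality,
\begin{equation}\label{basic}
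\Bigl\|\int\bigl(k(y',y_n+A_1)-k(y',y_n+A_2)\bigr)\wt w(x-y)\,dy\Bigr\|_0\le CE\,2^{j(1-\vartheta-s)}\|w\|_s .
\end{equation}
The commutator in \eqref{dy1} is such an integral, applied to a translate of $\wt w$, with $A_1=A(x'+h',y')$ and $A_2=A(x',y')$. Here
\[
|A_1-A_2|\le C\min\{|h'||y'|^{\alpha_1},|h'|^{\alpha_1}|y'|\}\le C|h'|^\sigma|y'|^{1+\alpha_1-\sigma},
\]
and \eqref{dy1} follows. For \eqref{dy2}, first replace $A$ by $y'\cdot\nabla\phi(x')$, using \eqref{basic} with $\vartheta=1+\alpha$. Then replace $\wt w(x-y)$ by $\wt w(x',x_n-y_n)$; these differ by at most $|y'|^\sigma[w]_\sigma$ in $L_q$.
\end{proof}

In Propositions \ref{freeze} and \ref{local} we consider $w$ and $F$ as in \eqref{wF}--\eqref{model}, and assume
\begin{equation}\label{stand}
\chi u,\,w\in L_q,\qquad\|F\|_{\sigma_0}\le1,\qquad 1/q<\sigma_0\le1,\qquad a-\delta_*>-1/q .
\end{equation}
The last condition is automatic when $q=2$.

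\begin{proposition}\label{freeze}
There is an $r$ with $1/q<r<\min\{\sigma_0,1/q+\alpha\beta\}$, depending only on $n,q,\alpha,\beta,\sigma_0$, such that for small $\eta$,
\begin{equation}\label{fr}
\|(\wt M-M_N)\wt w\|_{\cH^r}\le C,\qquad\|\wt{\chi u}-(\Lambda_+^{-1})_N\wt w\|_{\cH^{r+\Re\mu_0}}\le C .
\end{equation}
In case {\rm(B)}, any $r$ in this interval can be used.
\end{proposition}

\begin{proof}
We first smooth the symbol of $K$ in the angular variable; this is a variant of the usual symbol smoothing in $x$, cf.\ \cite{T91}. Let $\theta>0$. In case (A), let $k_j$ be homogeneous of degree $0$, obtained by averaging $1-m$ over rotations of size $2^{-j\theta/L}$ with a smooth probability density. Then $|k_j|\le\eta$, $\|k_j\|_{C^L(S^{n-1})}\le C2^{j\theta}$, and $|1-m-k_j|\le C2^{-j\theta'}$ with $\theta'=\theta\beta/L$. In case (B), let $k_j=1-m$ and $\theta'=1$. In both cases
\[
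K=K^\sharp+K^\flat,\qquad K^\sharp=\sum_{j\ge1}\Op(\psi_j(2^{-j}\xi)),\quad\psi_j=\varphi k_j,\quad\|\psi_j\|_{C^L}\le C2^{j\theta}.
\]
For small $\eta$, $K^\sharp$ has norm $\le\frac12$ in $L_q$. Moreover $K^\flat$ is of order $-\theta'$, and $K^\flat_N$ maps $\cH^s$ into $\cH^{s+\theta'}$. In case (A) these facts follow from the bounds on the symbols. In case (B) they hold because $K^\flat=\varphi_0(D)K$, and $K_N$ is a combination of the identity and the Hilbert transform with bounded coefficients.

Choose $\sigma\in\,]1/q,\sigma_0]$ and $\theta_1>0$, and then $r>1/q$ and $\theta_2>0$, such that
\begin{equation}\label{param}
\sigma<s+\min\{\alpha_1-\theta_1,\theta_1'\},\qquad r<\min\{\sigma-\theta_2,s+\theta_2'\}
\end{equation}
holds for $s=1/q$, where $\alpha_1=\min\{\alpha,\sigma\}$. In case (A), take $\theta_1=\alpha/4$, $\sigma$ near $\frac12$, $\theta_2<\sigma-\frac12$, and $r$ near $\frac12$. In case (B), with $r$ given, take $\sigma$ slightly larger than $r$, and $\theta_1,\theta_2$ small. Now fix $s\in\,]0,1/q[\,$ such that \eqref{param} still holds. For small $\eta$, Lemma \ref{neu} gives $\|w\|_s\le C$.

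Decompose $K$ with $\theta=\theta_1$. Then $\wt w=1_{\R^n_+}(\wt F_1+\wt{K^\sharp}\wt w)$, where $F_1=F+K^\flat w$ is bounded in $H^\sigma_q$. Since $\Delta_{h'}$ commutes with $1_{\R^n_+}$, \eqref{dy1} gives
\[
\|\Delta_{h'}\wt w\|_0\le C|h'|^\sigma+\tfrac12\|\Delta_{h'}\wt w\|_0+C|h'|^\sigma\sum_j2^{j(\theta_1+\sigma-s-\alpha_1)} .
\]
The series converges, so $[w]_\sigma\le C$. The right-hand side of \eqref{dy2} is then at most $C\|\psi\|_{C^L}2^{-j\sigma}$. The function estimated there has its $x_n$-spectrum in $|\xi_n|\le2^{j+1}$, so
\begin{equation}\label{dy3}
\|(\wt B-B_N)\wt w\|_{\cH^{r_1}}\le C\|\psi\|_{C^L}2^{j(r_1-\sigma)}\quad\text{for }r_1\ge0 .
\end{equation}

Next decompose $K$ with $\theta=\theta_2$. Both $\wt{K^\flat}\wt w$ and $K^\flat_N\wt w$ are bounded in $\cH^r$. The terms of $K^\sharp$ are summed by \eqref{dy3} with $r_1=r$, since $\theta_2+r<\sigma$. This proves the first estimate in \eqref{fr}. For the second, write $\lambda_+^{-1}\varphi_j=\psi_j(2^{-j}\xi)$ with new functions $\psi_j$, satisfying $\|\psi_j\|_{C^L}\le C2^{-j\Re\mu_0}$. Then sum \eqref{dy3} with $r_1=r+\Re\mu_0$, which is positive for small $\eta$ by \eqref{stand}.
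\end{proof}

\subsection{The problem on the halfline}
On $\R$, let $\Xi_\pm^\kappa=\Op((1\pm i\xi_n)^\kappa)$; these operators preserve support in $\ol\R_\pm$. Extension by zero from $\R_+$ is denoted $e^+$. For $\Re\kappa>-1$, let
\[
I^\kappa(x_n)=e^+x_n^\kappa e^{-x_n}/\Gamma(\kappa+1)=\mathcal F^{-1}(1+i\xi_n)^{-\kappa-1}.
\]
The following lemma is the one-dimensional form of arguments in \cite[\S7]{E81} and \cite[Sect.~5, 6]{G22}. We include the proof for the sake of the uniformity in $N$.

\begin{lemma}\label{line}
Let $1/q<r<1$, let $\eta$ be small, and fix $N$ as in Proposition \ref{fact} $4^\circ$. Let $w\in e^+L_q(\R_+)$ with $r^+M_Nw\in\ol H^r_q(\R_+)$.

$1^\circ$ One has $w=cI^\kappa+w_1$ with $c\in\C$ and $w_1\in\dot H^r_q(\ol\R_+)$, where uniformly in $N$,
\[
|c|+\|w_1\|_{H^r_q}\le C\bigl(\|w\|_{L_q}+\|r^+M_Nw\|_{\ol H^r_q}\bigr).
\]

$2^\circ$ If $q=2$, and $w'=c'I^{-\bar\kappa}+w_1'$ is a corresponding function for $M_N^*$, then
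\[
\ang{r^+M_Nw,\partial_nw'}+\ang{\partial_nw,r^+M_N^*w'}=e^{-i\pi\kappa}m(N)\,c\,\bar c' .
\]
\end{lemma}

\begin{proof}
Let $s_1=e^{-i\pi\kappa}m(N)$. The symbol of $M_N$ is $s_1e^{\pm i\pi\kappa}$ for $\pm\xi_n>0$, and that of $\Xi_-^{-\kappa}\Xi_+^\kappa$ is $e^{2i\kappa\arctan\xi_n}$. By Mikhlin's theorem, $M'=M_N-s_1\Xi_-^{-\kappa}\Xi_+^\kappa$ is of order $-1$. So $r^+\Xi_-^{-\kappa}\Xi_+^\kappa w\in\ol H^r_q(\R_+)$, and application of $\Xi_-^\kappa$ gives
\[
G=r^+\Xi_+^\kappa w\in\ol H^{r-\Re\kappa}_q(\R_+).
\]
As $\Xi_+^\kappa w\in\dot H_q^{-\eta}(\ol\R_+)$ and $\eta<1/q'$, we have $\Xi_+^\kappa w=e^+G$. For small $\eta$, $r-\Re\kappa$ stays in a compact subset of $]1/q,1[\,$. So $c=G(0)$ is defined, and $e^+G-cI^0\in\dot H_q^{r-\Re\kappa}(\ol\R_+)$. Application of $\Xi_+^{-\kappa}$ gives $1^\circ$.

In $2^\circ$, $w$ and $w'$ lie in $\dot H^{1-r}(\ol\R_+)$ when $\eta<r-\frac12$, and $M'$ contributes $0$ by \eqref{planch}. With $G'=r^+\Xi_+^{-\bar\kappa}w'$, transposition turns the remaining part into
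\[
s_1\bigl(\ang{G,\partial_ne^+G'}+\ang{\partial_ne^+G,G'}\bigr).
\]
For $G,G'\in r^+\mathcal S(\R)$, the expression in parentheses is $2G(0)\bar G'(0)+\int_0^\infty\partial_n(G\bar G')\,dx_n=G(0)\bar G'(0)$. This extends by continuity to $G,G'\in\ol H^{r-\eta}(\R_+)$.
\end{proof}

\subsection{The weighted trace}
For $x_n>0$ we have $M_N\wt w=\wt F-(\wt M-M_N)\wt w$, and the right-hand side is in $\cH^r$. So Lemma \ref{line} applies for almost all $x'$, and gives
\begin{equation}\label{wexp}
\wt w=c(x')I^{\kappa(x')}(x_n)+w_1,\qquad\|c\|_{L_q}+\|w_1\|_{\cH^r}\le C .
\end{equation}

\begin{proposition}\label{local}
Let $c_0=c/(\rho_+\Gamma(\mu+1))$, and define $R$ by $\wt{\chi u}=c_0(x')x_n^{\mu(x')}+R$ for $x_n>0$. For small $\eta$, and for $h,|h'|\le1$,
\begin{equation}\label{Rest}
\|R\|_{L_q(0<x_n<h)}\le Ch^{r+\Re\mu_0},\qquad\|\Delta_{h'}c_0\|_{L_q}\le C|h'|^{r-1/q-3\eta}.
\end{equation}
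\end{proposition}

\begin{proof}
By Proposition \ref{fact} $4^\circ$, $(\Lambda_+^{-1})_N-\rho_+^{-1}\Xi_+^{-\mu_0}$ maps $\cH^0$ into $\cH^{1+\Re\mu_0}$. Since $\Xi_+^{-\mu_0}I^\kappa=I^\mu$, \eqref{fr} and \eqref{wexp} show that $\wt{\chi u}-c\rho_+^{-1}I^\mu$ is bounded in $\cH^{r+\Re\mu_0}$. It vanishes for $x_n<0$, so \eqref{hardy} applies. Removing the factor $e^{-x_n}$ from $I^\mu$ gives an error $O(h^{\Re\mu_0-\eta+1+1/q})$, which is smaller. This shows the first estimate.

For the second, \eqref{wexp} gives
\[
(\Delta_{h'}c)\,I^{\kappa(x'+h')}=\Delta_{h'}\wt w-\Delta_{h'}w_1-c\,\Delta_{h'}I^\kappa .
\]
Take $L_q$-norms over $0<x_n<|h'|$. The first term on the right is $O(|h'|^r)$, since $[w]_\sigma\le C$ with $\sigma>r$. So is the second, by \eqref{hardy}. As $\kappa\in C^{0,\alpha\beta}$, we have $|\Delta_{h'}I^\kappa|\le C|h'|^{\alpha\beta}x_n^{-2\eta}$, so the third is $O(|h'|^{\alpha\beta+1/q-2\eta})=O(|h'|^{r-2\eta})$. On the left, $|I^\kappa|\ge C^{-1}x_n^\eta$. This proves the estimate for $c$. It carries over to $c_0$, since $1/(\rho_+\Gamma(\mu+1))$ is bounded and in $C^{0,\alpha\beta}$.
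\end{proof}

For $z=(z',\phi(z'))$ we now define
\begin{equation}\label{gam}
\gamma(\chi u)(z)=|N(z')|^{\mu(z')}c_0(z').
\end{equation}
Let $x\in\Omega_\phi\cap B_h(z)$ with $h$ small, and let $\varrho=x_n-\phi(x')\in\,]0,2h[\,$. Let $d(x)$ be the distance to $\partial\Omega_\phi$, attained at $y$. Then $\varrho=N(y')\cdot(x-y)+O(d^{1+\alpha})$, so $|N(z')|d(x)=\varrho\,(1+O(h^\alpha))$. Since $\mu\in C^{0,\alpha\beta}$ and $|\mu-\mu_0|\le\eta$, it follows that
\begin{equation}\label{cmp}
|\chi u(x)-\gamma(\chi u)(z)\,d(x)^{\mu(z)}|\le|R(x',\varrho)|+C\varrho^{\Re\mu_0-2\eta}\bigl(|c_0(x')-c_0(z')|+h^{\alpha\beta}|c_0(z')|\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $q=2$, take $t,t_0$ as in \eqref{t0}, and fix $\sigma_0\le1$ with $\frac12<\sigma_0<t-a-\delta_*$. By Theorem \ref{solv} and \eqref{Fest}, $\|F\|_{\sigma_0}\le C\|u\|_{D^t}$ for small $\eta$, and $w\in L_2$ by Lemma \ref{neu}. So \eqref{stand} holds after a normalization. Square \eqref{cmp}, and integrate over $0<\varrho<2h$, $|x'-z'|<h$ and $z'\in\R^{n-1}$. By \eqref{Rest} and $\Re\mu(z)\le\Re\mu_0+\eta$, this gives \eqref{exp} for $\chi u$ relative to $\Omega_\phi$, with $\eps=r-\frac12-6\eta>0$. The second estimate in \eqref{Rest} shows that $\gamma(\chi u)\in H^\eps$.

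Since \eqref{exp} determines the trace, $\gamma(\chi u)$ vanishes outside $\supp\chi$. So $\Omega_\phi$ can be replaced by $\Omega$ for small $h$. Summation over a partition of unity completes the proof.
\end{proof}

We note that $\chi u\in D^t(P)$ for all $\chi\in C_0^\infty(\R^n)$, by Lemma \ref{comm} and \eqref{t0}, and that $\gamma(\chi u)=\chi\gamma u$ by \eqref{exp}.

\subsection{Pointwise estimates for smooth symbols}

\begin{proof}[Proof of Theorem \ref{point}]
Let $\|f\|_{C^{0,\tau}}=1$, and fix $r,\sigma_0$ with
\[
\eps<r<\sigma_0<\min\{\alpha,\tau+a-\delta_*\}.
\]
We shall take $q$ large, and then $\eta$ small. The function $f$ has an extension lying in $H_q^{\tau'}$ for all $\tau'<\tau$. Since $\Re\mu_0'\ge a-\delta_*-\eta$, it contributes to $F$ in \eqref{wF} with a term in $H_q^{\sigma_0}$.

For $1/q<1-2\delta_*$, the number $t_0=a-\delta_*$ lies in $J_q$. So $u\in\dot H^{t_0}_q(\ol\Omega)$, by Theorem \ref{solv} and approximation of $f$ in $L_q(\Omega)$ by smooth functions. Let $\chi_1\in C_0^\infty(U)$ be $1$ near $\supp\chi$. In \eqref{wF} with $\chi_1$ in place of $\chi$ we have $F\in L_q$, because $t_0+1-\Re\mu_0>0$. So Lemma \ref{neu} gives $\chi_1u\in H_q^{\Re\mu_0}$. Returning to $\chi$, we find that $w\in L_q$, and that $P'(\chi u)$ and
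\[
[P,\chi]u=[P,\chi]\chi_1u-\chi P(1-\chi_1)u
\]
lie in $H_q^{\Re\mu_0+1-2a}$. Thus $\|F\|_{\sigma_0}\le C$, and Propositions \ref{freeze} and \ref{local} apply with our $r$.

By \eqref{Rest} and the embedding of Besov spaces into H\"older spaces, $c_0$ is bounded and H\"older continuous with exponent $r-n/q-3\eta>\eps$. Let $\vartheta=\min\{\eps,\frac12(a-\delta_*)\}$. For large $q$, $u\in C^{0,\vartheta}(\R^n)$ by the Sobolev embedding. Since $\Re\mu\ge a-\delta_*$, also $R\in C^{0,\vartheta}$ for $0<x_n<1$. Fix $k\ge1$, independent of $q$, with $k\vartheta\ge2a+2$. Averaging over the ball of radius $x_n^k$ around $x$, we get for $x_n<\frac12$
\[
|R(x)|\le Cx_n^{k\vartheta}+Cx_n^{-kn/q}\|R\|_{L_q(\R^{n-1}\times\,]0,2x_n[)}\le Cx_n^{r+\Re\mu_0-kn/q}.
\]
So \eqref{cmp} with $h=2|x-z|$ is bounded by $Ch^{\Re\mu(z)+r-kn/q-6\eta}$. We choose $q$ and $\eta$ such that $r-kn/q-6\eta\ge\eps$, and sum over a partition of unity. This gives \eqref{pexp} for small $|x-z|$. For the remaining $x,z$ it holds since $u$ and $\gamma u$ are bounded.
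\end{proof}

\section{The integration by parts formula}

\subsection{Localization}
Let $t,t_0$ be as in \eqref{t0}, and set
\[
T_X(u,v)=\ang{r^+Pu,Xv}+\ang{Xu,r^+P^*v}-\ang{P_Xu,v}.
\]
By Lemma \ref{comm} and \eqref{t0}, the last term is continuous on $H^{t_0}\times H^{t_0}$. Since $P_X=PX+X^*P$, $T_X$ vanishes on $C_0^\infty(\Omega)\times C_0^\infty(\Omega)$.

\begin{lemma}\label{loc}
For real $\chi\in C_0^\infty(\R^n)$, $T_{\chi X}(u,v)=T_X(\chi u,v)=T_X(u,\chi v)$.
\end{lemma}

\begin{proof}
We have
\[
T_X(\chi u,v)-T_{\chi X}(u,v)=\ang{[P,\chi]u,Xv}+\ang{(X\chi)u,P^*v}+\ang{P_{\chi X}u-P_X(\chi u),v}.
\]
The right-hand side is continuous on $\dot H^{t_0}(\ol\Omega)\times\dot H^{t_0}(\ol\Omega)$, because $2a+1-\beta\le2t_0$. It is zero on the dense subspace $C_0^\infty(\Omega)\times C_0^\infty(\Omega)$, hence everywhere. The other identity is shown in the same way.
\end{proof}

In particular, $T_X$ depends only on $X$ near $\ol\Omega$. At each boundary point, take $n$ charts whose last coordinate directions are linearly independent. By a partition of unity and linearity in $X$, it suffices to prove \eqref{main} for $X=\chi\partial_n$, in two cases: $\chi\in C_0^\infty(\Omega)$, and $\chi\in C_0^\infty(U)$ for a chart with last coordinate $x_n$. Take a real $\chi_1$ in $C_0^\infty(\Omega)$ resp.\ $C_0^\infty(U)$, equal to $1$ on $\supp\chi$. Then
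\[
T_X(u,v)=T_{\partial_n}(\chi u,\chi_1v).
\]
In the first case, $P(\chi u)$ and $P^*(\chi_1v)$ lie in $H^{t-2a}(\R^n)$. So $T_X(u,v)=0$ by \eqref{planch}, as required.

\subsection{The boundary contribution}
In the second case, define $w,F$ by \eqref{wF}. Define $w'=\Lambda_-^*(\chi_1v)$ and $F'$ in the same way from the adjoint factorization. For small $\eta$ we have $F,F'\in H^r$, and $w,w'\in H^{1-r}$ by Lemma \ref{neu}. The distribution $\Lambda_-F+P'(\chi u)$ is an extension of $r^+P(\chi u)$, and similarly for $v$. The terms with $P'$ cancel by \eqref{planch}, so
\[
T_X(u,v)=\ang{F,\partial_nw'}+\ang{\partial_nw,F'}=\ang{\wt F,\partial_n\wt w'}+\ang{\partial_n\wt w,\wt F'},
\]
where the last dualities are between $\cH^r$ and $\cH^{-r}$.

Let $S=\wt M-M_N$. Its adjoint in $L_2$ is the corresponding operator for $M^*$, so $S\wt w$ and $S^*\wt w'$ lie in $\cH^r$ by Proposition \ref{freeze}. The bounded operator $S$ commutes with translations in $x_n$, hence with the bounded skew-adjoint operators $Z_j=\Op(i\xi_ne^{-\xi_n^2/j})$. Therefore
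\[
\ang{S\wt w,\partial_n\wt w'}+\ang{\partial_n\wt w,S^*\wt w'}=\lim_{j\to\infty}\bigl(\ang{S\wt w,Z_j\wt w'}+\ang{Z_j\wt w,S^*\wt w'}\bigr)=0 .
\]
We can thus replace $\wt F$ and $\wt F'$ by $\wt F-S\wt w$ and $\wt F'-S^*\wt w'$. For $x_n>0$ these equal $M_N\wt w$ and $M_N^*\wt w'$. Lemma \ref{line} $2^\circ$, applied for almost all $x'$, gives
\[
T_X(u,v)=\int_{\R^{n-1}}e^{-i\pi\kappa}m(N)\,c\,\bar c'\,dx' .
\]
By \eqref{gam} and its counterpart for $P^*$,
\[
c=\rho_+\Gamma(\mu+1)|N|^{-\mu}\chi\,\gamma u,\qquad\bar c'=\rho_-\Gamma(\mu'+1)|N|^{-\mu'}\chi_1\ol{\gamma'v}.
\]
By \eqref{const}, $\rho_+\rho_-e^{-i\pi\kappa}m(N)|N|^{-2a}=s_0(N)|N|^{-2a}=s_0(\nu)$. Finally, $\chi\,dx'=\chi\nu_n\,dS=X\cdot\nu\,dS$. This proves \eqref{main}.

When $X=x\cdot\nabla$ near $\ol\Omega$ and $u,v\in C_0^\infty(\Omega)$, $\ang{P_Xu,v}$ is the derivative at $\lambda=1$ of $\ang{P(u(\lambda\,\cdot)),v(\lambda\,\cdot)}=\lambda^{2a-n}\ang{Pu,v}$. So it equals $(2a-n)\ang{Pu,v}$, and this extends to $\dot H^{t_0}(\ol\Omega)$ by continuity. Theorem \ref{ibp} is proved. \qed

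\section{Sharpness of the hypotheses}

\subsection{The H\"older exponent of the symbol}
A rough symbol carries singularities along tangent hyperplanes, improving them only by the order $\beta$. For Theorem \ref{sharp} $1^\circ$ we let a boundary piece with exponent $a-\delta_*$ act in this way on one with exponent $a+\delta_*$.

Let $0<b<\frac12$, and write $\tau=\xi_2$. Define
\[
p(\xi)=\xi_1^2+A(\tau)+|\xi_1|^{2b}B(\tau),\qquad A=e^{i\pi b\sgn\tau}\tau^2=(i\tau)^{1+b}(-i\tau)^{1-b},\quad B=|\tau|^{2-2b}.
\]
Here $\beta=2b$ and $p(-\xi)=\ol{p(\xi)}$. Moreover $|\arg p|\le\pi b$, with equality at $(0,\pm1)$. So $\delta_*=b$ and $\mu(0,\pm1)=1\pm b$. Let
\[
\Omega_+=\{x\mid\dist(x,[2,3]\times\{1\})<1\},\qquad\Omega=\Omega_+\cup(-\Omega_+).
\]
Choose $\psi_-\in C_0^\infty(]-3,-2[)$, $\psi_-\neq0$, such that $\Psi=|D_1|^{2b}\psi_-$ and $\Psi'$ vanish at $2$ and $3$; these are four linear conditions. For $x_1>-2$, $\Psi(x_1)$ is a nonzero multiple of $\int(x_1-y)^{-1-2b}\psi_-(y)\,dy$. It is analytic there, and not identically zero, since otherwise its expansion at infinity would make all moments of $\psi_-$ vanish. Set $\psi_+=1_{[2,3]}\Psi\in H^2(\R)$.

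With $k=\pi^{-1}\sin\pi b$, define functions $g_\pm$ supported in $\ol\R_\pm$ by
\[
\hat g_-=(1-i\tau)^{b-2},\qquad\hat g_+=k(1+i\tau)^{-2-b}\log(1+i\tau).
\]
Then $g_-(x_2)=I^{1-b}(-x_2)$, and $g_+=-k\,\partial_\kappa I^\kappa|_{\kappa=1+b}$ behaves like a nonzero multiple of $x_2^{1+b}\log x_2$ for $x_2\to0+$. With $\zeta\in C_0^\infty(]-\frac12,\frac12[)$ equal to $1$ near $0$, let
\[
u=\zeta(x_2)\bigl(\psi_-(x_1)g_-(x_2)+\psi_+(x_1)g_+(x_2)\bigr)\in\dot H^1(\ol\Omega).
\]
Clearly $|u/d^{1+b}|\to\infty$ at the points of $]2,3[\,\times\{0\}$ where $\Psi\neq0$. It remains to examine $r^+Pu$.

The factor $\zeta$ changes $g_\pm$ by Schwartz functions, and can be ignored. Modulo functions that are square integrable for $|\tau|\ge1$, we can interchange $\pm i\tau$ and $1\pm i\tau$ in the following expressions, since $b<\frac12$. In this sense,
\begin{gather*}
A\hat g_-\equiv-(i\tau)^b,\qquad B\hat g_-\equiv-(i\tau)^{-b},\\
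A\hat g_+\equiv-k(-i\tau)^{-b}\log(i\tau)=(i\tau)^{-b}-(-i\tau)^{-b}\bigl(\cos\pi b+k\log(-i\tau)\bigr).
\end{gather*}
So, modulo $L_2(\R)$: $A(D)g_-$ is supported in $\ol\R_+$, $B(D)g_-$ equals $-I^{b-1}$, and $A(D)g_+-I^{b-1}$ is supported in $\ol\R_-$. Also $\partial_1^2u\in L_2$. Hence on $\Omega$, modulo $L_2(\Omega)$,
\[
Pu\equiv(\psi_+-\Psi)(x_1)\,I^{b-1}(x_2)+(|D_1|^{2b}\psi_+)(x_1)\,(B(D)g_+)(x_2).
\]
The first term vanishes on $-\Omega_+$. It is bounded on $\Omega_+$, where $|\psi_+-\Psi|\le C\dist(x_1,[2,3])^2\le2Cx_2$. Since $B\hat g_+=O(|\tau|^{-3b}\log|\tau|)$, the second term lies in $H^s(\R^2)$ for $s<\min\{0,3b-\frac12\}$. We can take $s>b-\frac12$. Then $u\in D^{t}(P)$ with $t=s+2>1+b+\frac12$, which proves Theorem \ref{sharp} $1^\circ$. \qed

\subsection{The smoothness of the boundary}
For $p=|\xi|+i\xi_1$ we have $\mu=\frac12+\frac1\pi\arctan\nu_1$. We add fine ripples to a flat boundary. They change $\mu$, but hardly change the solution at scales much larger than their wavelength.

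Let $\Omega_0\subset\R^2_+$ be a bounded smooth convex domain containing $[-2,2]\times\,]0,1]$. Take $\zeta_k\in C_0^\infty(]0,1[)$, $k=1,2,\dots$, with disjoint supports, with values in $[0,1]$, and equal to $1$ near a closed interval $Y_k$ of positive length. For numbers $\lambda_k\ge4+\sup|\zeta_k'|$ to be chosen, let
\[
\phi(x_1)=\sum_k(k\lambda_k)^{-1}\zeta_k(x_1)(1+\sin\lambda_kx_1),\qquad\Omega=\Omega_0\cap\{x_2>\phi(x_1)\}.
\]
The terms have disjoint supports and $C^1$-norms $O(1/k)$, so $\Omega$ is a $C^1$ domain. For $h>0$, define a continuous seminorm on the Banach space $D^{3/2}(P)$ by
\[
\mathcal N_h(u)^2=\int_{\partial\Omega}h^{-2-2\mu(z)}\int_{B_h(z)}|u|^2\,dx\,dS(z).
\]

With $\zeta$ as above, let $v_k=e^+\zeta_k(x_1)\zeta(x_2)x_2^{1/2}$. By \cite[Th.~2.4]{G22}, $r^+P$ maps compactly supported functions in $e^+x_2^{1/2}C^\infty(\ol\R^2_+)$ into $\ol H^s(\R^2_+)$ for $s<1$. So $A_k=1+\|r^+Pv_k\|_{\ol H^{1/2}(\R^2_+)}$ is finite, and it is independent of the $\lambda_j$. Let $u_k\in\dot H^{1/2}(\ol\Omega)$ solve $Pu_k=Pv_k$ on $\Omega$. Then $\|u_k\|_{D^{3/2}}\le A_k$. The function $v_k(x_1,x_2-2/\lambda_k)$ lies in $\dot H^{1/2}(\ol\Omega)$, so coerciveness on $\dot H^{1/2}(\ol\Omega_0)$ (C\'ea's lemma) gives
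\[
\|u_k-v_k\|_{1/2}\le C\|v_k-v_k(x_1,x_2-2/\lambda_k)\|_{1/2}\to0\quad\text{for }\lambda_k\to\infty,
\]
uniformly in the other $\lambda_j$.

Fix $k$ and a small $h$. When $\lambda_k$ is large, $\int_{B_h(z)}|u_k|^2dx\ge ch^3$ for all $z=(z_1,\phi(z_1))$ with $z_1\in Y_k$. Moreover, $\cos\lambda_kz_1\le-\frac12$ on at least a quarter of $Y_k$, and there $\mu(z)\ge\frac12+c/k$. So $\mathcal N_h(u_k)\ge c_kh^{-c/k}$, with $c_k>0$ independent of $h$. Choosing first $h_k<1/k$ small and then $\lambda_k$ large, we obtain $\mathcal N_{h_k}(u_k)\ge kA_k$ for all $k$. By the Banach--Steinhaus theorem there is a $u\in D^{3/2}(P)$ with $\sup_k\mathcal N_{h_k}(u)=\infty$.

For any function $\gamma u\in L_2(\partial\Omega)$, the square root of the left-hand side of \eqref{exp} is at least $\mathcal N_h(u)-C\|\gamma u\|_{L_2}$. This proves Theorem \ref{sharp} $2^\circ$. \qed

\begin{thebibliography}{DRSV22}

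\bibitem[AG23]{AG23} H. Abels and G. Grubb, \emph{Fractional-order operators on nonsmooth domains}, J. Lond. Math. Soc. \textbf{107} (2023), 1297--1350.

\bibitem[CZ56]{CZ56} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem[CFR26]{CFR26} R. Colombo, X. Fern\'andez-Real and X. Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability}, arXiv:2607.14909.

\bibitem[DRSV22]{DRSV22} S. Dipierro, X. Ros-Oton, J. Serra and E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. \textbf{401} (2022), 108321.

\bibitem[DFW24]{DFW24} S. M. Djitte, M. M. Fall and T. Weth, \emph{A generalized fractional Pohozaev identity and applications}, Adv. Calc. Var. \textbf{17} (2024).

\bibitem[E81]{E81} G. Eskin, \emph{Boundary value problems for elliptic pseudodifferential equations}, Amer. Math. Soc., Providence, 1981.

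\bibitem[G15]{G15} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. \textbf{268} (2015), 478--528.

\bibitem[G16]{G16} G. Grubb, \emph{Integration by parts and Pohozaev identities for space-dependent fractional-order operators}, J. Differential Equations \textbf{261} (2016), 1835--1879.

\bibitem[G22]{G22} G. Grubb, \emph{The principal transmission condition}, Math. Eng. \textbf{4} (2022); arXiv:2104.05581.

\bibitem[GR26]{GR26} F. Grube and X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem[RS14]{RS14} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 587--628.

\bibitem[RS15]{RS15} X. Ros-Oton and J. Serra, \emph{Local integration by parts and Pohozaev identities for higher order fractional Laplacians}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 2131--2150.

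\bibitem[RSV17]{RSV17} X. Ros-Oton, J. Serra and E. Valdinoci, \emph{Pohozaev identities for anisotropic integrodifferential operators}, Comm. Partial Differential Equations \textbf{42} (2017), 1290--1321.

\bibitem[S94]{S94} E. Shargorodsky, \emph{An $L_p$-analogue of the Vishik--Eskin theory}, Mem. Differential Equations Math. Phys. \textbf{2} (1994), 41--146.

\bibitem[St70]{St70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem[S67]{S67} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem[T91]{T91} M. E. Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"auser, Boston, 1991.

\bibitem[V00]{V00} V. B. Vasil'ev, \emph{Wave factorization of elliptic symbols: theory and applications}, Kluwer, Dordrecht, 2000.

\end{thebibliography}
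\end{document}
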